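\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\title{Which sums and products of random matrices\\ have correlation kernels?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a unitarily invariant Hermitian random matrix, with no assumption on densities or moments. We prove that the eigenvalues of $H+M$ are a determinantal point process for every polynomial ensemble $M$ if and only if the diagonal entries of $H$ are independent. The correlation kernel is then a double integral transform of that of $M$. We also prove that the sum of two independent invariant polynomial ensembles is a polynomial ensemble if and only if one of the two has independent diagonal entries. Both results hold for products as well, with Cholesky pivots in place of diagonal entries. We identify the matrices in question with P\'olya frequency functions of finite order, without smoothness conditions, and determine which of them are polynomial ensembles themselves.
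\end{abstract}

\section{Introduction}

A few operations on random matrices are known to preserve determinantal structure. If the squared singular values of $X$ are a polynomial ensemble, then so are those of $GX$ for a complex Ginibre matrix $G$ \cite{KS}, and those of $TX$ for a truncated unitary matrix $T$ \cite{KKS}. Claeys, Kuijlaars and Wang \cite{CKW} proved the same for the addition of a GUE matrix, and in all three cases they expressed the new correlation kernel as a double integral of the old one. They also found the exact condition under which a product of truncated unitary matrices is a polynomial ensemble.

The three examples were later placed in one class, the polynomial ensembles of derivative type, or P\'olya ensembles. Kieburg and K\"osters \cite{KK} did this for products, Kuijlaars and Rom\'an \cite{KR} for sums, and the kernel formulas were extended to the class in \cite{KK,Ki}. F\"orster, Kieburg and K\"osters \cite{FKK} showed that, among sufficiently differentiable and integrable weights, the admissible ones are the P\'olya frequency functions of order $n$. For recent developments see \cite{CZ,WW}.

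These closure theorems give sufficient conditions. It is noted in \cite{FKK,Ki} that the sum or product of two polynomial ensembles need not be a polynomial ensemble, but we know of no earlier result that says exactly when it is, or that excludes other matrices for which a correlation kernel always exists. We settle both questions here.

\medskip

Throughout, $n\ge2$ and $\Delta(x)=\prod_{j<k}(x_k-x_j)$. A \emph{polynomial ensemble} is a probability measure on $\R^n$ of the form
\begin{equation}\label{PE}
\Delta(x)\det\left[f_j(dx_k)\right]_{j,k=1}^n,\qquad \int(1+|x|^{n-1})\,|f_j|(dx)<\infty .
\end{equation}
We allow the $f_j$ to be signed measures, so that a fixed simple spectrum is included. If \eqref{PE} is absolutely continuous, the $f_j$ can be replaced by their absolutely continuous parts, and we have a polynomial ensemble in the usual sense. It then has the correlation kernel
\begin{equation}\label{kn}
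k_n(x,y)=\sum_{j=0}^{n-1}p_j(x)q_j(y),\qquad \int p_j(x)q_k(x)\,dx=\delta_{j,k},
\end{equation}
where $p_j$ is a polynomial of degree $j$ and $q_k$ is in the span of $f_1,\dots,f_n$. We call a random matrix a polynomial ensemble if its unordered eigenvalues are one.

We call a point process on the line \emph{determinantal} if there is a measurable complex function $K$ such that, for every $k\geq1$, the $k$-point correlation function equals $\det[K(x_i,x_j)]_{i,j=1}^k$ almost everywhere. No symmetry or rank condition is imposed on $K$.

Two cases are treated together:
\begin{itemize}
\item[$(+)$] all matrices are Hermitian, and $H\circ M=H+M$;
\item[$(\times)$] all matrices are positive definite, and $H\circ M=M^{1/2}HM^{1/2}$.
\end{itemize}
In both cases $H\circ M$ and $M\circ H$ have the same eigenvalues. Matrices combined by $\circ$ are always independent.

\begin{assumption}\label{ass}
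$H$ is an $n\times n$ random matrix which is \emph{invariant}: $UHU^*$ has the same law as $H$ for every unitary $U$.
\end{assumption}

Case $(\times)$ covers rectangular products. Let $X$ be $\ell\times n$ of rank $n$. Let $W$ be independent of $X$, with $\ell$ columns and a law invariant under right multiplication by unitary matrices, and suppose that the matrix $W_1$ of its first $n$ columns has rank $n$. Then $(WX)^*WX$ has the law of $H\circ M$ with $H=W_1^*W_1$ and $M=X^*X$.

\section{Statement of main results}

\subsection{Matrices that preserve determinantal structure}

Let $H_j$ be the upper left $j\times j$ block of $H$, with $\det H_0=1$, and put
\begin{equation}\label{xi}
\xi_j(H)=H_{jj}\quad\text{in case }(+),\qquad
\xi_j(H)=\log\frac{\det H_j}{\det H_{j-1}}\quad\text{in case }(\times).
\end{equation}

\begin{definition}
An invariant matrix $H$ is a \emph{P\'olya matrix} if $\xi_1(H),\dots,\xi_n(H)$ are independent.
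\end{definition}

The P\'olya ensembles of \cite{KK,KR,FKK} have this property, since their spherical transforms factorize. Our definition also admits singular laws.

\begin{theorem}\label{thm:pres}
Let $H$ be as in Assumption \ref{ass}. In both cases $(+)$ and $(\times)$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The eigenvalues of $H\circ M$ are determinantal for every absolutely continuous polynomial ensemble $M$.
\item $H\circ M$ is a polynomial ensemble for every polynomial ensemble $M$.
\item $H$ is a P\'olya matrix.
\end{enumerate}
If $H$ is not a P\'olya matrix, then the eigenvalues of $H\circ M_L$ fail to be determinantal for all large $L$, where $M_L$ is the explicit ensemble \eqref{ML}.
\end{theorem}

When these conditions hold, the kernel is determined by one scalar random variable. Let $\eta=H_{nn}$ in case $(+)$ and $\eta=\det H/\det H_{n-1}$ in case $(\times)$, and let $\tau$ be the law of $\eta$.

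\begin{theorem}\label{thm:kernel}
Let $H$ be a P\'olya matrix and $M$ the polynomial ensemble \eqref{PE}. Then $H\circ M$ is a polynomial ensemble, in which $f_j$ is replaced by its additive, respectively multiplicative, convolution with $\tau$. If $M$ is absolutely continuous with kernel \eqref{kn}, and $\Sigma$ is a positively oriented circle around $0$, then $H\circ M$ has the following correlation kernel.
\begin{enumerate}[label=(\alph*)]
\item In case $(+)$, $\E e^{z\eta}$ is finite near $z=0$, and with $1/\E e^{z\eta}=\sum_j b_jz^j$,
\begin{equation}\label{Kadd}
K_n(x,y)=\frac1{2\pi i}\oint_\Sigma\frac{ds}{s}\int\tau(dt)\Big(\sum_{j=0}^{n-1}\frac{j!\,b_j}{s^j}\Big)k_n(x+s,y-t).
\end{equation}
\item In case $(\times)$, $\E\eta^{n-1}$ is finite and
\begin{equation}\label{Kmult}
K_n(x,y)=\frac1{2\pi i}\oint_\Sigma\frac{ds}{s}\int\frac{\tau(dt)}{t}\Big(\sum_{j=0}^{n-1}\frac{s^j}{\E\eta^j}\Big)k_n\Big(\frac xs,\frac yt\Big).
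\end{equation}
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:kernel} in Section \ref{sec:kernel} and Theorem \ref{thm:pres} in Section \ref{sec:pres}.

\begin{rmk}
Theorems 2.3, 2.8 and 2.12 of \cite{CKW} correspond to a normal, a Gamma and a Beta variable $\eta$. For smooth weights Theorem \ref{thm:kernel} is contained in \cite{KK,KR,Ki}, and the passage from the ensemble to its kernel is that of \cite[Lemma 2.14]{CKW}. The main point here is the converse in Theorem \ref{thm:pres}: for any other $H$ there is an $M$ for which no correlation kernel of any form exists.
\end{rmk}

\subsection{Sums and products of two polynomial ensembles}

Theorem \ref{thm:pres} leaves open the possibility that two particular polynomial ensembles, neither of them P\'olya, combine to a third one. This never happens.

\begin{theorem}\label{thm:pair}
Let $A$ and $B$ be independent invariant $n\times n$ polynomial ensembles. In both cases $(+)$ and $(\times)$, $A\circ B$ is a polynomial ensemble if and only if $A$ or $B$ is a P\'olya matrix.
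\end{theorem}

The proof is in Section \ref{sec:pair}. Examples with $n=2$ in Section \ref{sec:ex} show that the statement becomes false for three summands, and also if we only ask that $A+B$ be determinantal.

\subsection{Classification of P\'olya matrices}

The \emph{radial coordinates} of a matrix with eigenvalues $x_j$ are $u_j=x_j$ in case $(+)$ and $u_j=\log x_j$ in case $(\times)$. We put
\begin{equation}
\begin{aligned}
(+):&\quad \kappa=0, &\sigma(t)&=t,\\
(\times):&\quad \kappa=1, &\sigma(t)&=2\sinh(t/2),
\end{aligned}
\qquad D(u)=\prod_{j<k}\sigma(u_k-u_j),
\end{equation}
as well as $\rho_j=\kappa\,(j-\frac{n+1}2)$ and $c_n=\prod_{j=1}^{n-1}j!$. We will see in Section \ref{sec:transform} that a P\'olya matrix is determined by a finite positive measure $\omega$ on $\R$, its \emph{weight}. The variable $\xi_j(H)$ has law proportional to $e^{-\rho_jv}\omega(dv)$, and the normalization is
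\begin{equation}\label{norm}
\prod_{j=1}^n\int e^{\rho_jv}\,\omega(dv)=1 .
\end{equation}
Recall that a function $w$ is $\mathrm{PF}_n$ if $\det[w(u_k-a_j)]_{j,k=1}^m\ge0$ for all $m\le n$ and all increasing $m$-tuples $u$ and $a$.

\begin{theorem}\label{thm:weights}
A positive measure $\omega$ satisfying \eqref{norm} is the weight of an $n\times n$ P\'olya matrix if and only if it is a point mass or has a $\mathrm{PF}_n$ density.
\end{theorem}

Write $\hat\omega(s)=\int e^{isv}\omega(dv)$, and let $\omega_k=(-d/dv)^k\omega$ in the sense of distributions. We call $\omega$ \emph{elementary of order $r\ge 0$} if
\begin{equation}\label{elem}
\hat\omega(s)=Ce^{ics}\prod_{l=1}^r\frac1{1-i\theta_ls},\qquad c\in\R,\quad\theta_l\in\R\setminus\{0\}.
\end{equation}

\begin{theorem}\label{thm:deg}
Let $H$ be a P\'olya matrix with weight $\omega$.
\begin{enumerate}[label=(\alph*)]
\item If $\omega$ is elementary of order $r\le n-1$, then almost surely at least $n-r$ radial coordinates of $H$ are equal to $c$.
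\item $H$ is a polynomial ensemble if and only if $\omega$ is not elementary of order $r\le n-2$. In that case $\omega_0,\dots,\omega_{n-1}$ are finite measures, and the radial coordinates have the law
\begin{equation}\label{derivtype}
\frac1{n!\,c_n}D(u)\det\left[\omega_{j-1}(du_k)\right]_{j,k=1}^n .
\end{equation}
\item The eigenvalues of $H$ have a joint density if and only if $\omega_{n-1}\in L^1(\R)$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{sec:class}.

\begin{rmk}
Theorem \ref{thm:weights} removes the regularity assumptions from the correspondence in \cite{FKK}. It is a finite-dimensional counterpart of the classification of ergodic invariant measures on infinite Hermitian matrices \cite{Pi,OV}. The regularity of $\mathrm{PF}_n$ functions themselves is a classical subject, see \cite{Ka}.

Theorem \ref{thm:deg} extends the criterion in \cite[Theorem 2.19]{CKW} to all P\'olya matrices. Indeed, for a truncated unitary matrix $\tau(dt)\propto t^\nu(1-t)^{\mu-1}dt$, so that $\omega$ is elementary of order $\mu$ with $c=0$. Weights are convolved under $\circ$. A product of truncations therefore has an elementary weight of order $\sum\mu_j$, and its singular values have a density exactly when $\sum\mu_j\ge n$.
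\end{rmk}

\subsection*{Outline}

Section \ref{sec:pre} contains the harmonic analysis, a moment estimate, and the proof of Theorem \ref{thm:kernel}. In Section \ref{sec:pres} we derive a rank condition for determinantal processes and use it to prove Theorem \ref{thm:pres}. In Section \ref{sec:pair} we solve a functional equation for determinants and prove Theorem \ref{thm:pair}. Section \ref{sec:class} is devoted to Theorems \ref{thm:weights} and \ref{thm:deg}.

\section{Transformation of polynomial ensembles}\label{sec:pre}

\subsection{The spherical transform}\label{sec:transform}

We use two classical facts, see \cite{He} and, for the present setting, \cite{KK,KR}. Let $Y$ be a fixed matrix with radial coordinates $u$, and let $U$ be a Haar unitary matrix. The first fact is the Harish-Chandra--Itzykson--Zuber formula in case $(+)$ and the Gelfand--Naimark formula in case $(\times)$:
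\begin{equation}\label{HC}
\varphi_s(u):=\E\, e^{\langle is+\rho,\ \xi(UYU^*)\rangle}=c_n\frac{\det[e^{is_ju_k}]_{j,k=1}^n}{\Delta(is)D(u)},\qquad s\in\R^n .
\end{equation}
In particular $|\varphi_s(u)|\le\varphi_0(u)=\Delta(u)/D(u)\le1$. The second fact is that, for fixed $Y$ and $Y'$, the average of $\varphi_s$ over the radial coordinates of $(UYU^*)\circ Y'$ is $\varphi_s(u)\varphi_s(u')$.

For a random matrix $Y$, let $P_Y$ be the symmetric law of its radial coordinates and let $\Phi_Y(s)=\int\varphi_s\,dP_Y$. For invariant $H$ the two facts give
\begin{equation}\label{mult}
\Phi_{H\circ M}=\Phi_H\Phi_M,\qquad \Phi_H=\hat\mu_H,\qquad \mu_H(dv):=e^{\langle\rho,v\rangle}\,\mathbb P(\xi(H)\in dv).
\end{equation}
The positive measure $\mu_H$ is finite, and it is symmetric because $\Phi_H$ is. Hence $H$ is a P\'olya matrix if and only if $\Phi_H$ is a product of functions of one variable, that is, if and only if $\mu_H=\omega^{\otimes n}$ for some $\omega$. This defines the weight. Since $-\rho$ is a permutation of $\rho$, it satisfies \eqref{norm}.

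The next lemma is a version of the derivative principle, see \cite{KZ}, that needs no densities. We write $\psi(u)=\int\check\psi(s)e^{i\langle s,u\rangle}ds$.

\begin{lemma}\label{lem:inv}
Let $Y$ be a random matrix.
\begin{enumerate}[label=(\alph*)]
\item For antisymmetric $\psi\in C_c^\infty(\R^n)$, the quotient $\psi/D$ extends to a bounded continuous function, and
\begin{equation}\label{test}
\int\frac{\psi}{D}\,dP_Y=\frac1{n!\,c_n}\int\check\psi(s)\Delta(is)\Phi_Y(s)\,ds .
\end{equation}
In particular $\Phi_Y$ determines $P_Y$.
\item Let $\nu$ be a finite antisymmetric signed measure on $\R^n$. Then $P_Y=D\nu$ if and only if $\Delta(is)\Phi_Y(s)=n!\,c_n\hat\nu(s)$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By antisymmetry and \eqref{HC},
\[
\psi(u)=\frac1{n!}\int\check\psi(s)\det[e^{is_ju_k}]\,ds=\frac{D(u)}{n!\,c_n}\int\check\psi(s)\Delta(is)\varphi_s(u)\,ds .
\]
This proves (a), since we may take $\psi=D\chi$ for any symmetric $\chi\in C_c^\infty$. If $P_Y=D\nu$, integrating \eqref{HC} gives the identity in (b). Conversely, that identity and \eqref{test} give $\int\chi\,dP_Y=\int\chi D\,d\nu$ for all such $\chi$.
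\end{proof}

From \eqref{mult} and part (b) we obtain, for every invariant $H$,
\begin{equation}\label{transfer}
P_M=D\nu\quad\Longrightarrow\quad P_{H\circ M}=D\cdot(\mu_H*\nu).
\end{equation}
In radial coordinates, the polynomial ensemble \eqref{PE} is $D\nu$ with
\begin{equation}\label{radialPE}
\nu=\det[\tilde f_j(du_k)],\qquad \int\big(1+|\sigma(u)|^{n-1}\big)|\tilde f_j|(du)<\infty,
\end{equation}
where $\tilde f_j$ is $e^{\kappa(n-1)u/2}$ times the image of $f_j$ under $x\mapsto u$. Thus for a polynomial ensemble, $\Delta(s)\Phi_M(s)$ is a constant times the determinant of the Fourier transforms of the $\tilde f_j$ at $s_1,\dots,s_n$.

\subsection{Local independence implies exponential moments}

The following lemma assumes factorization only near the origin. This will be essential in Section \ref{sec:pair}.

\begin{lemma}\label{lem:mom}
Let $X,Y$ be the diagonal entries of an invariant $2\times2$ Hermitian random matrix. Suppose that $\E e^{i(sX+tY)}=\E e^{isX}\,\E e^{itY}$ for $s,t$ in a neighbourhood of $0$. Then $\E e^{c|X|}<\infty$ for some $c>0$.
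\end{lemma}

\begin{proof}
Write the eigenvalues as $\lambda$ and $b\lambda$ with $b\in[-1,1]$, and put $R=|\lambda|$. Given the eigenvalues, $X=\lambda x$ and $Y=\lambda y$, where $x$ is uniform on $[b,1]$ and $y=1+b-x$.

\emph{The second moment.} The conditional probability that $|x|<1/10$ is at most $2/9$, and the same holds for $y$. So $|X|,|Y|\ge R/10$ with conditional probability at least $1/2$. The function $h(t)=1-(\sin t)/t$ is comparable to $\min(1,t^2)$ and is the Fourier transform of a signed measure on $[-1,1]$. Put $G(\varepsilon)=\E\min(1,\varepsilon^2R^2)$. For small $\varepsilon$ the hypothesis gives
\[
\mathbb P(\varepsilon R>1)\le C\,\E[h(\varepsilon X)h(\varepsilon Y)]=C\,(\E h(\varepsilon X))^2\le C'G(\varepsilon)^2 .
\]
Therefore
\[
G(\varepsilon/2)\le\tfrac14G(\varepsilon)+\mathbb P(\varepsilon R>1)\le\tfrac14G(\varepsilon)\big(1+4C'G(\varepsilon)\big).
\]
As $G(\varepsilon)\to0$ when $\varepsilon\to0$, the sequence $G(2^{-j})$ eventually decreases geometrically. Then $\prod_j(1+4C'G(2^{-j}))$ converges, so $4^jG(2^{-j})$ is bounded. By monotone convergence $\E R^2<\infty$.

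\emph{Higher moments.} We claim that for even $k\ge2$,
\begin{equation}\label{momineq}
\E X^{k+2}\le384\,k^2\,\E[X^kY^2].
\end{equation}
It suffices to prove this given the eigenvalues. If $b\ge1/4$, then $y^2\ge1/16$ and the claim is clear. If $b<1/4$, the interval $J=[1-\frac1{2k},1]$ lies in $[b,1]$. On $J$ we have $x^k\ge1/2$, and $\int_Jy^2dx\ge|J|^3/12$. Hence
\[
\int_b^1x^ky^2\,dx\ge\frac1{192k^3},\qquad \int_b^1x^{k+2}dx\le\frac2{k+1},
\]
and \eqref{momineq} follows.

Let $m_k=\E X^k$. For even $k$ and small $\varepsilon$, the hypothesis gives
\[
\E[\sin^k(\varepsilon X)\sin^2(\varepsilon Y)]=\E\sin^k(\varepsilon X)\,\E\sin^2(\varepsilon Y)\le\varepsilon^{k+2}m_km_2 .
\]
By Fatou's lemma $\E[X^kY^2]\le m_km_2$. So $m_{k+2}\le384k^2m_2m_k$, and by induction $m_{2j}\le C^j(2j)!$. Thus $\E\cosh(cX)<\infty$ for small $c>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

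In case $(+)$ we have $\tau=\omega$, which has an exponential moment by Lemma \ref{lem:mom} applied to $H_2$. In case $(\times)$, the law of $\log\eta$ is proportional to $e^{-(n-1)v/2}\omega(dv)$, and $\E\eta^{n-1}<\infty$ by \eqref{norm}. By \eqref{transfer},
\[
P_{H\circ M}=D(u)\det[(\omega*\tilde f_j)(du_k)] .
\]
In the variables $x$, this says that $f_j$ is convolved with $\tau$, up to a constant factor. The moment condition in \eqref{PE} is preserved.

Define $\mathcal Tp(x)=\E p(x+\eta)$ in case $(+)$ and $\mathcal Tp(x)=\E p(x\eta)$ in case $(\times)$. This operator is invertible and degree preserving on polynomials of degree less than $n$. Let $Q_k$ be the convolution of $q_k$ with $\tau$. By Fubini's theorem $\int pQ_k\,dx=\int(\mathcal Tp)q_k\,dx$. Hence the polynomials $\mathcal T^{-1}p_j$ and the functions $Q_k$ are a biorthogonal system, and $K_n(x,y)=\sum_j\mathcal T^{-1}p_j(x)Q_j(y)$. Finally, $\mathcal T^{-1}p=\sum_jb_jp^{(j)}$ in case $(+)$ and $\mathcal T^{-1}x^j=x^j/\E\eta^j$ in case $(\times)$. Cauchy's formula gives \eqref{Kadd} and \eqref{Kmult}. \qed

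\section{Proof of Theorem \ref{thm:pres}}\label{sec:pres}

Theorem \ref{thm:kernel} shows that (c) implies (b). If $M$ is an absolutely continuous polynomial ensemble, then the eigenvalues of $H\circ M$ have a density by \eqref{transfer}, so (b) implies (a). It remains to prove the last assertion of the theorem, which shows that (a) implies (c).

\subsection{A rank condition for determinantal processes}

\begin{lemma}\label{lem:rank}
Let $K$ be a complex square matrix of size at least $n$. If its principal minors of order $n$ are all non-zero and those of orders $n+1$ and $n+2$ all vanish, then $K$ has rank $n$.
\end{lemma}

\begin{proof}
Fix an index set $S$ of size $n$. Up to sign and the factor $\det K_S$, the entries of the Schur complement of $K_S$ are the minors with rows $S\cup\{i\}$ and columns $S\cup\{j\}$. They vanish for $i=j$. Suppose that one with $i\ne j$ does not, and put $T=S\cup\{i,j\}$. Then $K_T$ has rank $n+1$, and its adjugate is $vw^t$ with non-zero vectors such that $K_Tv=0$ and $w^tK_T=0$. The adjugate has zero diagonal, so $v$ and $w$ have disjoint supports. Each support has at least $n+1$ elements, since otherwise a principal submatrix of size $n$ would be singular. This is impossible because $|T|=n+2$.
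\end{proof}

\begin{lemma}\label{lem:four}
Let $p$ be a continuous symmetric probability density on $\R^n$ which is non-zero almost everywhere and vanishes when two arguments coincide. If the corresponding point process is determinantal, then for all $z\in\R^{n-2}$ and $t_1,\dots,t_6\in\R$, the matrix $[p(t_a,t_b,z)]_{a,b=1}^6$ has rank at most $4$.
\end{lemma}

\begin{proof}
The $n$-point correlation function is $n!\,p$ and the higher ones vanish. For almost every $(t,z)$, Lemma \ref{lem:rank} therefore applies to the matrix of the kernel on these $n+4$ points. We write this matrix as $(\langle\alpha_i,\beta_j\rangle)$, with vectors in $\mathbb C^n$ and the standard bilinear pairing. Then
\[
n!\,p(t_a,t_b,z)=\det(\alpha_{t_a},\alpha_{t_b},\alpha_{z_1},\dots,\alpha_{z_{n-2}})\,\det(\beta_{t_a},\beta_{t_b},\beta_{z_1},\dots,\beta_{z_{n-2}}),
\]
where both sides vanish if $a=b$. Each determinant is a bilinear form in its first two arguments, and this form has rank at most $2$. The entrywise product of two matrices of rank at most $2$ has rank at most $4$. So all $5\times5$ minors vanish for almost every $(t,z)$, and by continuity for every $(t,z)$.
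\end{proof}

\subsection{The test ensembles}

We work in radial coordinates, which does not affect the property of being determinantal. Let $g(t)=e^{-t^2/2}$. For $L>0$, let $M_L$ have radial density
\begin{equation}\label{ML}
\frac1{Z_L}D(u)\det\big[g(u_k-(j-1)L)+g(u_k-jL)\big]_{j,k=1}^n .
\end{equation}
All maximal minors of the $n\times(n+1)$ matrix $[\mathbf 1_{i\in\{j-1,j\}}]_{1\le j\le n,\,0\le i\le n}$ equal $1$. By the Cauchy--Binet formula and the strict total positivity of $g(u-a)$, the function \eqref{ML} is positive when the $u_k$ are distinct. So it is a polynomial ensemble. For large $L$ its particles lie near $n$ of the $n+1$ sites $0,L,\dots,nL$.

By \eqref{transfer}, $H\circ M_L$ has radial density $p_L=D\,\Theta_L/Z_L$, where
\[
\Theta_L(u)=\int\det\big[g(u_k-v_k-(j-1)L)+g(u_k-v_k-jL)\big]_{j,k=1}^n\,\mu_H(dv).
\]
This function is real analytic and not identically zero, hence non-zero almost everywhere. Let $F=\mu_H*g^{\otimes n}$, which is positive, smooth and symmetric. For $i,j\in\{0,1,2\}$, dominated convergence gives
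\begin{equation}\label{limit}
\lim_{L\to\infty}\Theta_L(iL+s,\ jL+s',\ 3L+y_3,\dots,nL+y_n)=\sgn(j-i)\,F(s,s',y),
\end{equation}
where $y=(y_3,\dots,y_n)$ is absent if $n=2$.

\subsection{Conclusion of the proof}

Suppose that $H\circ M_L$ is determinantal along a sequence $L\to\infty$. Fix $s_1,s_2$ and $y$. We apply Lemma \ref{lem:four} to $p_L$, with $z=(kL+y_k)_{k=3}^n$ and the six points
\[
t_{i,a}=iL+s_a,\qquad i\in\{0,1,2\},\quad a\in\{1,2\}.
\]
For large $L$, the factors of $D$ that involve $z$ only multiply rows and columns by non-zero numbers. So the symmetric matrix with entries
\begin{equation}\label{six}
\lambda_i\lambda_j\,\sigma(t_{j,b}-t_{i,a})\,\Theta_L(t_{i,a},t_{j,b},z)
\end{equation}
has rank at most $4$, for any numbers $\lambda_i$. We choose
\[
\lambda_0=\lambda_2=\sigma(2L)^{-1/2},\qquad\lambda_1=\sigma(2L)^{1/2}/\sigma(L).
\]
These stay bounded as $L\to\infty$, and $\lambda_i\lambda_j\sigma((j-i)L)=1$ for $i<j$. Moreover $\sigma(L+t)/\sigma(L)\to e^{\kappa t/2}$. By \eqref{limit}, the matrix \eqref{six} converges to
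\[
\begin{pmatrix}0&B&B\\B^t&0&B\\B^t&B^t&0\end{pmatrix},\qquad B=\Big[e^{\kappa(s_b-s_a)/2}F(s_a,s_b,y)\Big]_{a,b=1}^2 ,
\]
which thus has rank at most $4$. If $B$ were invertible, the upper left $4\times4$ block would be invertible, with Schur complement $-(B+B^t)$. This is not zero, because $B$ has positive diagonal entries, and the rank would be at least $5$. Hence $\det B=0$, that is,
\[
F(s_1,s_2,y)^2=F(s_1,s_1,y)\,F(s_2,s_2,y)\qquad\text{for all }s_1,s_2,y.
\]
It follows that $\partial_1\partial_2\log F=0$, and by symmetry $\partial_j\partial_k\log F=0$ for all $j\neq k$. So $F$ is a product of functions of one variable. Then the same is true of $\Phi_H(s)=\hat F(s)/\prod_k\hat g(s_k)$, and $H$ is a P\'olya matrix. \qed

\section{Two polynomial ensembles}\label{sec:pair}

\subsection{A functional equation for determinants}

\begin{lemma}\label{lem:alg}
Let $I$ be an open interval and let $\alpha,\beta:I^n\to\mathbb C\setminus\{0\}$ be continuous. Suppose that each of $\Delta\alpha$, $\Delta\beta$ and $\Delta\alpha\beta$ has the form $\det[h_j(s_k)]_{j,k=1}^n$ on $I^n$. Then $\alpha$ or $\beta$ has the form $C\prod_kw(s_k)$.
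\end{lemma}

The computation below is a three-term Pl\"ucker relation. Such relations are used in \cite{An} for a related problem about sign changes of minors.

\begin{proof}
Fix $e\in I^n$ with distinct entries and let $E=I\setminus\{e_1,\dots,e_n\}$. For a function $a$ on $I^n$ with $a(e)\ne0$, let $a_i(x)$ be the value of $a/a(e)$ at the point obtained from $e$ by replacing $e_i$ with $x$. If $a$ has the form $\det[h_j(s_k)]$, then Cramer's rule gives
\begin{equation}\label{cramer}
a(s)=a(e)\det[a_i(s_k)]_{i,k=1}^n .
\end{equation}
For $a=\Delta$, the $a_i$ are the Lagrange polynomials $\ell_i$, which have no zeros in $E$. For $\Delta\alpha$, $\Delta\beta$ and $\Delta\alpha\beta$ they are $\ell_i\alpha_i$, $\ell_i\beta_i$ and $\ell_i\alpha_i\beta_i$.

Let $i\ne j$ and $x,y\in E$, and put
\begin{align*}
p&=\ell_i(x)\ell_j(y), & A_1&=\alpha_i(x)\alpha_j(y), & B_1&=\beta_i(x)\beta_j(y),\\
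q&=\ell_j(x)\ell_i(y), & A_2&=\alpha_j(x)\alpha_i(y), & B_2&=\beta_j(x)\beta_i(y).
\end{align*}
We evaluate $(\Delta\alpha)(\Delta\beta)=\Delta\cdot(\Delta\alpha\beta)$ at the point obtained from $e$ by replacing $e_i,e_j$ with $x,y$. By \eqref{cramer},
\[
0=(pA_1-qA_2)(pB_1-qB_2)-(p-q)(pA_1B_1-qA_2B_2)=pq\,(A_1-A_2)(B_1-B_2).
\]
So at least one of the functions $\alpha_i/\alpha_j$ and $\beta_i/\beta_j$ takes the same value at $x$ and $y$.

We now use twice the following observation. If any two elements of a set are related by at least one of two equivalence relations, then one of the relations has a single class. Indeed, if $x,y$ are unrelated in the first, they are related in the second; any third element is unrelated to one of them in the first, and so is related to both in the second.

Applied to $E$, the observation shows that for each pair $i,j$, one of $\alpha_i/\alpha_j$ and $\beta_i/\beta_j$ is constant on $E$. Applied to $\{1,\dots,n\}$, it then shows that all $\alpha_i$ are proportional on $E$, or all $\beta_i$ are. Say $\alpha_i=\gamma_iw$ with $w=\alpha_1$. Then \eqref{cramer} gives $\Delta(s)\alpha(s)=C\Delta(s)\prod_kw(s_k)$ on $E^n$, and the lemma follows by continuity.
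\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}

Sufficiency follows from Theorem \ref{thm:kernel}. Conversely, suppose that $A$, $B$ and $A\circ B$ are polynomial ensembles. Choose an interval $I$ around $0$ such that $\Phi_A$ and $\Phi_B$ have no zeros in $I^n$. By \eqref{mult} and the remark after \eqref{radialPE}, Lemma \ref{lem:alg} applies to $\Phi_A$ and $\Phi_B$. After exchanging $A$ and $B$ if necessary, we obtain
\begin{equation}\label{local}
\Phi_A(s)\,\Phi_A(0)^{n-1}=\prod_{k=1}^n\Phi_A(s_k,0,\dots,0),\qquad s\in I^n .
\end{equation}

We claim that $\Phi_A$ is real analytic on $\R^n$. In case $(\times)$, the Fourier transforms of the measures in \eqref{radialPE} are analytic in the strip $|\operatorname{Im}s|<(n-1)/2$. So $\Phi_A$ is an antisymmetric analytic function divided by $\Delta$, and is analytic. In case $(+)$, \eqref{local} shows that Lemma \ref{lem:mom} applies to the upper left $2\times2$ block of $A$. So all diagonal entries of $A$ have an exponential moment, and their joint characteristic function $\Phi_A$ is analytic.

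Hence \eqref{local} holds on all of $\R^n$, and $A$ is a P\'olya matrix. \qed

\subsection{Examples: two extensions that fail}\label{sec:ex}

In both examples $n=2$ and we are in case $(+)$.

\paragraph{Three summands.}
Put $w_k=1-is_k$. The Gamma density $\gamma_m(x)\propto x^{m-1}e^{-x}$ on $(0,\infty)$ has Fourier transform $(1-is)^{-m}$. For $l<m$, the function $\gamma_l\wedge\gamma_m=\gamma_l(x_1)\gamma_m(x_2)-\gamma_m(x_1)\gamma_l(x_2)$ has the sign of $x_2-x_1$. For $a,b,c\ge0$, not all zero, consider the density proportional to
\[
(x_2-x_1)\,(a\,\gamma_2\wedge\gamma_3+b\,\gamma_1\wedge\gamma_3+c\,\gamma_1\wedge\gamma_2).
\]
It is a polynomial ensemble, because every $2$-vector in a three-dimensional space is decomposable. By Lemma \ref{lem:inv} it has
\[
\Phi(s)\propto(w_1w_2)^{-3}\big(a+b(w_1+w_2)+cw_1w_2\big),
\]
so it is P\'olya only if $ac=b^2$. Take $(a,b,c)=(1,1,0)$, $(0,1,2)$ and $(1,1,2)$, none of which is P\'olya. With $t_k=1+2w_k$, the sum $S$ of three such independent invariant matrices satisfies
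\[
\Delta(s)\Phi_S(s)\propto\frac{(t_1-t_2)(t_1+t_2)(t_1t_2-1)(t_1t_2+1)}{(w_1w_2)^9}=\frac{(t_1^4+1)t_2^2-t_1^2(t_2^4+1)}{(w_1w_2)^9}.
\]
This is a determinant of Fourier transforms of linear combinations of the $\gamma_m$. By Lemma \ref{lem:inv}, $S$ is a polynomial ensemble.

\paragraph{Determinantal sums.}
Let $A$ be the invariant polynomial ensemble built from the indicator functions of $[0,1]$ and $[10,11]$, and $B$ the one built from those of $[0,1]$ and $[2,3]$. Neither is P\'olya: by Theorem \ref{thm:deg}, the span of the two indicators would have to contain the continuous function $\omega$. The sum $A+B$ has one eigenvalue in $[0,4]$ and one in $[10,14]$, with a joint density $p(x,y)$ and marginals $p_1,p_2$. Any such process is determinantal, as a special case of the Eynard--Mehta theorem \cite{EM}. A kernel is given, for $x,x'\in[0,4]$ and $y,y'\in[10,14]$, by
\[
K(x',x)=K(y,x)=p_1(x),\quad K(y',y)=p_2(y),\quad K(x,y)=p_2(y)-\frac{p(x,y)}{p_1(x)},
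\]
with $0/0=0$. So $A+B$ is determinantal, although by Theorem \ref{thm:pair} it is not a polynomial ensemble.

\section{P\'olya matrices and their weights}\label{sec:class}

We use the following standard facts. An integrable $\mathrm{PF}_2$ function is log-concave and decays exponentially \cite{Ka}. A weak limit of log-concave probability densities on $\R$ is a point mass or has a log-concave density \cite{Bo}. A linear combination of $m\le n$ translates of a $\mathrm{PF}_n$ function has at most $m-1$ sign changes \cite[Chapter 5]{Ka}.

\subsection{Proof of Theorem \ref{thm:weights}}

\paragraph{Necessity.}
Let $g_\varepsilon$ be the centred normal density of variance $\varepsilon$ and $w_\varepsilon=\omega*g_\varepsilon$. For increasing $a$, let $M$ have radial density proportional to $D(u)\det[g_\varepsilon(u_k-a_j)]$. By \eqref{transfer}, $\det[w_\varepsilon(u_k-a_j)]_{j,k=1}^n\ge0$ for increasing $u$. The function $w_\varepsilon$ is positive and tends to $0$ at infinity. Letting $u_n=a_n\to\infty$ gives the same inequality for size $n-1$, and so on. Thus $w_\varepsilon$ is $\mathrm{PF}_n$, and in particular log-concave.

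It follows that $\omega$ is a point mass or has a log-concave density $w$. We take $w$ right-continuous. It is continuous except at two points at most, and $w_\varepsilon\to w$ at its points of continuity. Hence $\det[w(u_k+t-a_j)]\ge0$ for all small $t>0$. Letting $t\downarrow0$ shows that $w$ is $\mathrm{PF}_n$.

\paragraph{Sufficiency.}
A point mass is the weight of a scalar matrix. Let $\omega$ have a $\mathrm{PF}_n$ density $w$. For increasing $a$, consider the non-negative measure
\begin{equation}\label{Pa}
\frac{D(u)}{n!\,D(a)}\det[w(u_k-a_j)]_{j,k=1}^n\,du .
\end{equation}
We have $D(u)=\det[u_k^{j-1}]$ in case $(+)$ and $D(u)=\det[e^{\rho_ju_k}]$ in case $(\times)$. By Andr\'eief's identity and \eqref{norm}, the measure \eqref{Pa} has mass $1$. Let $Y_a$ be the invariant matrix with this radial law. Lemma \ref{lem:inv} gives $\Phi_{Y_a}(s)=\varphi_s(a)\prod_k\hat\omega(s_k)$. This means that $\xi(Y_a)$ is distributed as $\xi(UAU^*)+\zeta$, where $A$ has radial coordinates $a$, $U$ is Haar distributed, and $\zeta$ is an independent vector with law $e^{-\langle\rho,v\rangle}\omega^{\otimes n}(dv)$.

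As $a\to0$, we find that $\xi(Y_a)\to\zeta$ in law. In particular the entries $(Y_a)_{11}$ are tight. By invariance so are the variables $v^*Y_av$ for each vector $v$, and hence the matrices $Y_a$. In case $(\times)$, $\log\det Y_a=\sum_j\xi_j(Y_a)$ is tight too, so that tightness holds within the positive definite cone. Any subsequential limit $H$ is invariant, and $\xi(H)$ has the law of $\zeta$. It is a P\'olya matrix with weight $\omega$. \qed

\subsection{Proof of Theorem \ref{thm:deg}}

\paragraph{Part (a).}
After composing with a scalar matrix we may assume $c=0$. In case $(\times)$, \eqref{norm} forces $1/|\theta_l|>(n-1)/2$. One-sided exponential functions are $\mathrm{PF}_n$, so Theorem \ref{thm:weights} provides P\'olya matrices $E_l$ with weights proportional to $e^{-v/\theta_l}\mathbf 1_{v/\theta_l>0}\,dv$. By \eqref{mult}, $\Phi_H=\prod_l\Phi_{E_l}$.

Let $A$ be fixed, with radial coordinates $a_1<\dots<a_n$. By \eqref{transfer}, $E_l\circ A$ has the radial law \eqref{Pa} with a one-sided exponential $w$. The determinant in \eqref{Pa} then vanishes unless $u$ and $a$ interlace. So the number of radial coordinates in a given interval drops by at most one when we compose with $E_l$. After $r$ steps we find that $H\circ A$ has almost surely at least $n-r$ radial coordinates in $[a_1,a_n]$. Letting $a\to0$ proves (a).

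\paragraph{An estimate.}
Let $2\le m\le n$. By Theorem \ref{thm:weights} there is an $m\times m$ P\'olya matrix with weight proportional to $\omega$; let $u\in\R^m$ be its radial coordinates. For $\psi_1,\dots,\psi_m\in C_c^\infty(\R)$, formula \eqref{test} with $\psi=\det[\psi_j(u_k)]$ reads
\begin{equation}\label{star}
\det\big[\langle\omega_{k-1},\psi_j\rangle\big]_{j,k=1}^m=C\,\E\,\frac{\det[\psi_j(u_k)]_{j,k=1}^m}{D(u)},\qquad C>0 .
\end{equation}
Fix $\psi_1,\dots,\psi_{m-1}$ with supports in a compact set $S$, and regard the left-hand side as a distribution $\Lambda$ acting on $\psi_m$. Let $\psi_m$ be supported outside $S$, and expand the determinant on the right along its last row. The quotient $\det[\psi_j(u_l)]_{j<m,\,l\ne k}/D((u_l)_{l\ne k})$ is bounded, and it vanishes unless $u_l\in S$ for all $l\neq k$. Hence
\begin{equation}\label{est}
|\Lambda(\psi_m)|\le C'\,\E\sum_{k=1}^m\frac{|\psi_m(u_k)|}{\sigma(\dist(u_k,S))^{m-1}} .
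\end{equation}
So $\Lambda$ is a measure on $\R\setminus S$, with $\int\sigma(\dist(v,S))^{m-1}|\Lambda|(dv)<\infty$. It is absolutely continuous there if $u$ has a density.

\paragraph{Parts (b) and (c), first case.}
Suppose that for every $c\in\R$, the restrictions of $\omega_0,\dots,\omega_{n-1}$ to $\R\setminus\{c\}$ are linearly independent. Then $\omega$ is not elementary of order less than $n$. Given $c$, choose $n$ test functions supported in $\R\setminus\{c\}$ that are dual to $\omega_0,\dots,\omega_{n-1}$. Take $m=n$ and use all but one of them as $\psi_1,\dots,\psi_{n-1}$. Then $\Lambda=\pm\omega_k$, where $k$ can be any of $0,\dots,n-1$.

By \eqref{est}, $\omega_k$ is a measure near $c$, and near infinity it is a measure satisfying the moment condition in \eqref{radialPE}. As $c$ is arbitrary, $\omega_k$ is a finite measure on $\R$. Since $\hat\omega_k(s)=(is)^k\hat\omega(s)$, Lemma \ref{lem:inv}(b) yields \eqref{derivtype}, and $H$ is a polynomial ensemble. If the eigenvalues have a density, then $\omega_{n-1}\in L^1$ by \eqref{est}. Conversely, if $\omega_{n-1}\in L^1$, then all $\omega_k$ with $k\le n-1$ are functions, and \eqref{derivtype} is absolutely continuous.

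\paragraph{Parts (b) and (c), second case.}
Otherwise there are $c\in\R$ and a real monic polynomial $p$ of degree $r\le n-1$ such that $p(-d/dv)\omega$ is supported in $\{c\}$. We take $r$ minimal for this $c$, and show that $\omega$ is elementary of order $r$. This is clear for $r=0$.

For $r\ge1$, take $m=r+1$, and choose $\psi_1,\dots,\psi_r$ supported in $\R\setminus\{c\}$ and dual to $\omega_0,\dots,\omega_{r-1}$. Column operations in \eqref{star} show that $\Lambda=p(-d/dv)\omega$. By \eqref{est} this is a measure near $c$, and therefore a multiple of $\delta_c$. Thus
\[
p(is)\,\hat\omega(s)=Ce^{ics},\qquad C\ne0 .
\]
In particular $p$ has no zeros on the imaginary axis, and the density $w$ of $\omega$ is an exponential polynomial on each side of $c$.

Suppose that $p=p_1p_2$, where $p_2$ is a real quadratic polynomial with non-real zeros. Then $p_1(-d/dv)w$ has Fourier transform $Ce^{ics}/p_2(is)$. It is a damped sine function on a half-line, with infinitely many sign changes. On the other hand, replacing derivatives by finite differences shows that away from $c$ it is a pointwise limit of linear combinations of $r-1$ translates of $w$. So it has at most $r-2$ sign changes, a contradiction. Hence all zeros of $p$ are real, and $\omega$ has the form \eqref{elem}.

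By part (a) the eigenvalues have no joint density. Also $\omega_{n-1}\notin L^1$, since its Fourier transform does not tend to zero. This proves (c) in the second case. If $r\le n-2$, part (a) shows that $H$ has a multiple eigenvalue, so it is not a polynomial ensemble. If $r=n-1$, each of $\omega_0,\dots,\omega_{n-1}$ is the sum of a multiple of $\delta_c$ and a piecewise exponential polynomial whose exponents occur in $w$. These measures satisfy \eqref{radialPE}, and Lemma \ref{lem:inv}(b) again gives \eqref{derivtype}. This completes the proof of (b). \qed

\begin{thebibliography}{99}

\bibitem{An} M.~Angelelli, Signatures of partition functions and their complexity reduction through the KP II equation, arXiv:1712.09139.

\bibitem{Bo} C.~Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{CKW} T.~Claeys, A.~B.~J.~Kuijlaars and D.~Wang, Correlation kernels for sums and products of random matrices, \emph{Random Matrices Theory Appl.} 4 (2015), 1550017.

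\bibitem{CZ} T.~Claeys and J.~Zhang, Biorthogonal ensembles of derivative type, arXiv:2601.18427.

\bibitem{EM} B.~Eynard and M.~L.~Mehta, Matrices coupled in a chain. I. Eigenvalue correlations, \emph{J. Phys. A} 31 (1998), 4449--4456.

\bibitem{FKK} Y.-P.~F\"orster, M.~Kieburg and H.~K\"osters, Polynomial ensembles and P\'olya frequency functions, \emph{J. Theoret. Probab.} 34 (2021), arXiv:1710.08794.

\bibitem{He} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Ka} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{Ki} M.~Kieburg, Additive matrix convolutions of P\'olya ensembles and polynomial ensembles, \emph{Random Matrices Theory Appl.} 9 (2020), 2150002.

\bibitem{KK} M.~Kieburg and H.~K\"osters, Products of random matrices from polynomial ensembles, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 98--126.

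\bibitem{KKS} M.~Kieburg, A.~B.~J.~Kuijlaars and D.~Stivigny, Singular value statistics of matrix products with truncated unitary matrices, \emph{Int. Math. Res. Not.} (2016), 3392--3424.

\bibitem{KZ} M.~Kieburg and J.~Zhang, Derivative principles for invariant ensembles, arXiv:2007.15259.

\bibitem{KR} A.~B.~J.~Kuijlaars and P.~Rom\'an, Spherical functions approach to sums of random Hermitian matrices, \emph{Int. Math. Res. Not.} (2019), 1005--1029.

\bibitem{KS} A.~B.~J.~Kuijlaars and D.~Stivigny, Singular values of products of random matrices and polynomial ensembles, \emph{Random Matrices Theory Appl.} 3 (2014), 1450011.

\bibitem{OV} G.~Olshanski and A.~Vershik, Ergodic unitarily invariant measures on the space of infinite Hermitian matrices, arXiv:math/9601215.

\bibitem{Pi} D.~Pickrell, Mackey analysis of infinite classical motion groups, \emph{Pacific J. Math.} 150 (1991), 139--166.

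\bibitem{WW} D.~Wang and T.~Wolfs, Invariant pseudo-unitary matrix ensembles and local statistics and conductance fluctuations of the DMPK ensemble, arXiv:2610.27532.

\end{thebibliography}
\end{document}
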